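\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage{accents}
\usepackage{fullpage}

\newcommand{\bivec}[1]{\accentset{\leftrightarrow}{#1}}
\DeclareMathOperator{\pos}{pos}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{ques}{Question}

\title{The exact threshold for fixed-point cycles in\\ permutation-labelled complete digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R_p(d)$ be the largest $k$ such that the arcs of the complete digraph $\bivec{K}_k$ can be labelled by permutations of a $d$-element set so that the composition along every directed cycle has no fixed point. Berendsohn, Boyadzhiyska and Kozma conjectured that $R_p(d)=d$, and the best upper bound in the literature is $2d-4$. We prove the conjecture for all sufficiently large $d$.

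For zero-sum cycles we obtain that if $\Gamma$ is a sufficiently large finite group, then every $\Gamma$-labelling of $\bivec{K}_{|\Gamma|+1}$ has a directed cycle with trivial product, and that $|\Gamma|+1$ vertices are needed if and only if $\Gamma$ is cyclic.
\end{abstract}

\section{Introduction}

For a finite group $\Gamma$, let $n(\Gamma)$ be the least $k$ such that every labelling of the arcs of the complete digraph $\bivec{K}_k$ by elements of $\Gamma$ has a directed cycle whose labels multiply, in order, to the identity. Alon and Krivelevich~\cite{AK} introduced this zero-sum problem for cyclic groups in their study of cycle lengths in clique minors. M\'esz\'aros and Steiner~\cite{MS} proved the first linear bound for all Abelian groups, $n(A)\le 8|A|$. They observed that $n(\mathbb Z_q)\ge q+1$, asked whether $n(A)>|A|$ always holds, and suggested that the true value might be $|A|+1$. It has since turned out that $n(\mathbb Z_p^r)$ is much smaller when $r$ is large~\cite{LM,CKMS}. The upper bound $n(\Gamma)\le|\Gamma|+1$ was proved for groups of odd order, and announced for groups of even order, by Campbell, Gollin, Hendrey and Steiner~\cite{CGHS}. Their proof is an induction over subgroups.

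It is believed that this upper bound holds without any group structure. Label the arcs of $\bivec K_k$ by arbitrary permutations of $[d]=\{1,\dots,d\}$. A directed cycle is a \emph{fixed-point cycle} if the composition of its labels has a fixed point, and the labelling is \emph{fixed-point-free} if there is no such cycle. The \emph{permutation rainbow cycle number} $R_p(d)$ is the largest $k$ admitting a fixed-point-free labelling. Letting a group act on itself gives $n(\Gamma)\le R_p(|\Gamma|)+1$, and in particular $R_p(d)\ge d$.

Berendsohn, Boyadzhiyska and Kozma~\cite{BBK} conjectured that $R_p(d)=d$. They proved $R_p(d)\le 2d-2$, as did Akrami, Alon, Chaudhury, Garg, Mehlhorn and Mehta~\cite{AACGMM}. Chashm Jahan, Seddighin, Seyed-Javadi and Sharifi~\cite{CSSS} improved this to $2d-4$ for $d\ge4$. Our main result proves the conjecture for all but finitely many $d$.

\begin{thm}\label{thm:main}
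There is $d_0$ such that $R_p(d)=d$ for every $d\ge d_0$.
\end{thm}

The proof also identifies the extremal groups. This answers the question from~\cite{MS} for every sufficiently large group, Abelian or not.

\begin{thm}\label{thm:groups}
Every sufficiently large finite group $\Gamma$ satisfies $n(\Gamma)\le|\Gamma|+1$, with equality if and only if $\Gamma$ is cyclic.
\end{thm}

Applying Theorem~\ref{thm:main} to the action on right cosets gives a version in which only the index of a subgroup matters. The subgroup need not be normal.

\begin{corollary}
Let $B$ be a subgroup of finite index $d\ge d_0$ in a group $\Gamma$. Then every $\Gamma$-labelling of $\bivec K_{d+1}$ has a directed cycle whose product lies in a conjugate of $B$.
\end{corollary}

The value $d$ is conjectured in~\cite{BBK} even when the labels are arbitrary functions $[d]\to[d]$. That version was introduced by Chaudhury, Garg, Mehlhorn, Mehta and Misra~\cite{CGMMM} for an application to fair division, and Sivashankar~\cite{S} recently proved the upper bound $ed$ for it. We do not settle it here, although we use his counting argument in one step.

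The proof of Theorem~\ref{thm:main} has two parts. First we show that if a fixed-point-free labelling has at least $d$ vertices, then at every vertex we can number some of the $d$ points by a long interval of integers so that all labels move these numbers by bounded amounts (Lemma~\ref{lem:ruler}). Every label then has an integer index, the net number of points it carries across a cut, and the index takes the place of the missing group element. In the second part we build a Hamiltonian cycle of total index at least $k-1$, and show that omitting a suitable number of its vertices produces a fixed point.

\section{Proofs}

Throughout, we fix a fixed-point-free labelling of $\bivec K_k$, with vertex set $V$, by permutations of $[d]$. We give each vertex $v$ its own copy $F_v$ of $[d]$, called its \emph{fibre}, and view the label of $(u,v)$ as a bijection $f_{uv}:F_u\to F_v$. The elements of $F_v$ are the \emph{points over} $v$. We write $x\to y$ if $x\in F_u$ and $y=f_{uv}(x)$.

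A \emph{route} is a sequence $x_0\to\dots\to x_m$ of points over distinct vertices. It goes \emph{through} $U$ if its interior vertices lie in $U$, and it is \emph{over} $U$ if all its vertices do. Being fixed-point-free means that there is no \emph{closed route}, that is, no route with $m\ge 1$ and $x_m\to x_0$.

We abbreviate $U\cup\{v\}$ to $U+v$, where $v\notin U$. For $T\subseteq F_u$ and $u\notin U+v$, let $T(U,v)$ be the set of points of $F_v$ reached from $T$ by a route through $U$. Let $T^-(U,v)$ be the set of points of $F_v$ from which such a route reaches $T$. We put $T_v=f_{uv}(T)$ and omit braces around single points. Replacing each $f_{uv}$ by $f_{vu}^{-1}$ reverses all routes, so every statement about $T(U,v)$ has a counterpart for $T^-(U,v)$.

We begin by showing that these sets grow by almost one point per vertex.

\begin{lemma}\label{lem:growth}
For every $\varepsilon>0$ there is $c$ such that $|x(U,v)|\ge(1-\varepsilon)|U|-c$ for all $x$, $U$ and $v$.
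\end{lemma}
\begin{proof}
We maintain a point $z$, a set $X$ of vertices not containing the vertex of $z$, and sets $N_i\subseteq F_i$ for $i\in X$, such that $z(X\setminus\{i\},i)\subseteq N_i$ for all $i\in X$. In particular every $N_i$ is non-empty. Initially $z=x$, $X=U$ and $N_i=f_{iv}^{-1}(x(U,v))$.

Suppose that the sets $N_i$ have equal size for all $i$ in some $A\subseteq X$. Pick $j\in A$, and let $y\in N_j$ satisfy $z\to y$. Each other $i\in A$ is of one of two kinds.
\begin{itemize}
\item If $f_{ij}(N_i)=N_j$, then $f_{ij}^{-1}(y)\in N_i$. No route from $y$ reaches this point, so we may remove it from $N_i$ if we replace $z$ by $y$ and delete $j$ from $X$.
\item Otherwise $f_{ij}$ maps some point of $N_i$ outside $N_j$. No route from $z$ through $X\setminus\{j\}$ reaches this point, so we may remove it if we keep $z$ and delete $j$.
\end{itemize}
Take the option suiting the majority, and replace $A$ by that majority.

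If $|X|\ge2^{m+1}$ and all $N_i$ have equal size, we can start with $A=X$ and do this $m$ times. Some $N_i$ has then lost $m$ points. Delete $i$ and replace every other $N_l$ by $f_{li}^{-1}(N_i)$. We have used $m+1$ vertices and lowered the common size by $m$. Repeating this gives $|x(U,v)|\ge\frac m{m+1}(|U|-2^{m+1})$, and $m$ is arbitrary.
\end{proof}

Fix $n_0$ such that $|x(U,v)|\ge0.9|U|$ whenever $|U|\ge n_0$. For non-empty sets $N_v\subseteq F_v$ it follows that
\begin{equation}\label{eq:closed}
f_{uv}(N_u)\subseteq N_v\text{ for all distinct }u,v\in X\quad\Longrightarrow\quad |X|\le2|N_v|+n_0+2.
\end{equation}
The next lemma is the chain-of-triangles argument of~\cite{AK,MS,BBK,AACGMM}.

\begin{lemma}\label{lem:weak}
Let $\emptyset\ne T\subseteq F_u$, $m\ge1$, $u\notin X$ and $|X|\ge2|T|+4m+n_0+3$. Then there is $U+v\subseteq X$ with $|U|<2m$ and $|T(U,v)|\ge|T|+m$.
\end{lemma}
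\begin{proof}
By~\eqref{eq:closed} there are $i,j\in X$ with $f_{ij}(T_i)\not\subseteq T_j$. Replace $T$ by $|T|+1$ points of $T(\{i\},j)$, delete $i$ and $j$ from $X$, and do this $m$ times.
\end{proof}

Our next aim is to show that slow growth forces a rigid configuration. A \emph{line} of length $L$ consists of a linearly ordered set $H$ of at least $100L$ vertices, called \emph{helpers}, a number $\eta\in\{0,1\}$, and distinct points $p_h^0,\dots,p_h^L\in F_h$ for each $h\in H$, such that
\[
p_h^s\to p_{h'}^{s+1}\quad\text{if }h<h',\qquad p_h^s\to p_{h'}^{s+\eta}\quad\text{if }h>h',
\]
whenever both superscripts are in range. We call $s$ the \emph{level} of $p_h^s$.

\begin{obs}
Every line has the following properties.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item If $h\ne h'$ are helpers, $U\subseteq H\setminus\{h,h'\}$ and $3\le s'-s<|U|$, then there is a route from $p_h^s$ to $p_{h'}^{s'}$ through $U$.
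\item A route over $H$ ending at level $s$ either starts on the line at level at most $s$, or contains a point of level $0$.
\item If a route from $p_h^s$ to $p_{h'}^{s'}$ avoids more than $L$ helpers, then $s'\ge s-2$.
\end{enumerate}
\end{obs}
\begin{proof}
For (L1), visit $\min U$, a suitable number of further elements of $U$ in increasing order, and $\max U$. For (L2), trace the route backwards using injectivity. A route violating (L3) could be closed using (L1).
\end{proof}

\begin{lemma}\label{lem:line}
For every $E\ge1$ and every function $\Psi:\mathbb N\to\mathbb N$ there is $C$ with the following property. Let $\emptyset\ne S\subseteq F_r$, $r\notin X$ and $|X|\ge C|S|$, and suppose that
\begin{equation}\label{eq:slow}
|S(U,v)|\le|S|+|U|+E
\end{equation}
whenever $U+v\subseteq X$ and $|U|\le C$. Then there are $D\in[E,C]$, a set $W\subseteq X$ with $|W|\le D$, and a line of length $\Psi(D)$ such that
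\begin{equation}\label{eq:attached}
H\subseteq X\setminus W,\qquad p_h^0\in S(W,h),\qquad p_h^s\notin S_h\qquad\text{for all $h$ and $s$.}
\end{equation}
\end{lemma}
\begin{proof}
Here ``bounded'' means bounded in terms of $E$ and $\Psi$, and $C$ is chosen last. All vertices are taken from $X$. Call the points of the sets $S_v$ \emph{old} and the other points \emph{new}. By~\eqref{eq:slow}, each $f_{uv}$ maps at most $E+1$ old points to new ones, and equally many new points to old ones. The \emph{depth} of a new point $y\in F_v$ is the least size of a set $U$ with $y\in S(U,v)$, if there is one. We fix such a smallest set as the \emph{witness} of $y$. By Lemma~\ref{lem:weak}, for bounded $m$ every fibre has at least $m$ new points of depth at most $2m$.

\paragraph{Step 1.} For bounded $\ell$, every fibre $F_v$ has boundedly many new points of depth at most $\ell$.

Suppose that it has very many, and put $n=2\ell+n_0+2$. Among any $\ell+1$ disjoint sets of $n+1$ vertices other than $v$, one set $Y+v'$ avoids the witnesses of at least a $1/(\ell+1)$ fraction of these points. The routes through $Y$ define boundedly many bijections $F_v\to F_{v'}$, and each maps boundedly many new points to old ones. We can therefore greedily choose $q=n+E+2$ of these points $y$ so that the sets $y(Y,v')$ are pairwise disjoint and consist of new points. Each has size at least $0.9n\ge\ell+1$. The $q$ witnesses together with $Y+v$ form a set $U$ with $|U|\le q\ell+n+1$ and $|S(U,v')|\ge|S|+q(\ell+1)$. This contradicts~\eqref{eq:slow}.

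\paragraph{Step 2.} We pass to a homogeneous set and find a long shortest path.

Let $\rho$ be a function depending only on $E$ and $\Psi$, specified in Step~3. Put $c_1=2((2E+2)2^{\rho(1)}+1)$ and $\ell=c_1+\rho(c_1)+\rho(1)+2$. Number the new points of depth at most $\ell$ in each fibre. By Step~1 and Ramsey's theorem there is an ordered set $K$ of vertices, as large a bounded set as we wish, with the following properties.
\begin{itemize}
\item All fibres over $K$ use the same set $P$ of numbers, with the same depths.
\item For $h,h'\in K$, the following data depend only on whether $h<h'$: which numbered points $f_{hh'}$ maps to which numbered points, and which numbered points are images or preimages of old points.
\item No witness of a numbered point over $K$ meets $K$.
\end{itemize}
The last property can be arranged because the witnesses belonging to one fibre have bounded union.

We obtain partial injections $\alpha$ and $\beta$ of $P$, for $h<h'$ and $h>h'$ respectively, and regard them as the arcs of a digraph on $P$. The image of a point of depth less than $\ell$ is either old or a point of $P$ whose depth is larger by at most one. There is no closed walk of length at most $|K|$ using both $\alpha$ and $\beta$. Indeed, its cyclic pattern of ascents and descents could be realised by distinct vertices of $K$, giving a closed route.

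We claim that for some $c\in\{1,c_1\}$ there is a point of depth at most $c$ from which some point of $P$ has distance exactly $\rho(c)$. Let $P_0$ be the set of the at most $2E+2$ points of $P$ that are images of old points. They have depth $1$. If the claim fails for $c=1$, then the set $P_1$ reachable from $P_0$ has at most $(2E+2)2^{\rho(1)}$ points, and the sets $S_h\cup P_1$ are mapped into one another. They have equal sizes, so their complements are also mapped into one another. There is a point $q\in P\setminus P_1$ of depth at most $c_1$, and no route over $K$ leads from it to an old point. If no point had distance $\rho(c_1)$ from $q$, the points reachable from $q$ would violate~\eqref{eq:closed} on $K$. This proves the claim.

\paragraph{Step 3.} We find a line inside this path.

Write $\rho=\rho(c)$, let $q_0,\dots,q_\rho$ be a shortest path as in the claim, and let $Q=\{q_1,\dots,q_\rho\}$. For $s<\rho$, let $h_s$ be the $(s+1)$st smallest vertex of $K$ if $\alpha(q_s)=q_{s+1}$, and the $(s+1)$st largest otherwise. Let $H$ be $K$ without its $\rho$ smallest and $\rho$ largest vertices. Then $q_s$ over $h_s$ is mapped to $q_{s+1}$ over $h_{s+1}$ and over every $h\in H$. So if $W_s$ consists of $h_0,\dots,h_{s-1}$ and the witness of $q_0$ over $h_0$, then $q_1,\dots,q_s\in S(W_s,h)$ for all $h\in H$.

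Apply~\eqref{eq:slow} to $S(W_\rho+h,h')$ for $h,h'\in H$. It shows that $f_{hh'}$ maps at most $c+E+1$ points of $Q$ to new points outside $Q$. At most $E+1$ others go to old points. Thus all but at most $2c+4E+4$ indices $s\in[1,\rho]$ are \emph{regular}, meaning that $\alpha(q_s),\beta(q_s)\in Q$.

Suppose that $s-1$ and $s$ are regular. Then $\alpha(q_s)=q_{s'}$ with $s'\le s+1$, and $\beta(q_{s-1})=q_t$ with $t\le s$. If $s'<s$, these two arcs and the path give a closed walk
\[
q_{s-1},q_t,\dots,q_s,q_{s'},\dots,q_{s-1}
\]
using both maps, which is impossible. So $\alpha(q_s)\in\{q_s,q_{s+1}\}$, and likewise for $\beta$. If $\alpha(q_s)=q_{s+1}$, then $\alpha(q_{s+1})\ne q_{s+1}$ by injectivity, and again likewise for $\beta$.

Consequently $[1,\rho-1]$ splits into $O(c+E)$ intervals, each of which either is a single index or has $\alpha$ and $\beta$ acting as constant shifts by $0$ or $1$, not both $0$. We choose $\rho(c)$ so large that in any such partition some interval $[s_0,s_1]$ has $s_1-s_0>\Psi(c+E+s_0)$. Reversing the order of $H$ if necessary, we obtain the required line with $p^s=q_{s_0+s}$, $W=W_{s_0}$ and $D=c+E+s_0$.
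\end{proof}

So far we control only the helpers. A line of length $L$ is \emph{$G$-tame} on a set $X\supseteq H$ if the following holds. Whenever a route over $X$ with $m\le L/10$ interior vertices starts at $p_h^s$, where $G\le s\le L/2$, and ends over a helper, it ends on the line at a level $s'$ with
\[
s-2\le s'\le s+m+G.
\]

\begin{lemma}\label{lem:tame}
For every $D\ge 1$ there are $G(D)$ and $L_0(D)$ with the following property. Let $\emptyset\ne S\subseteq F_r$, $r\notin X$, $W\subseteq X$ and $|W|\le D$, and let a line of length $L\ge L_0(D)$ satisfy~\eqref{eq:attached}. Suppose that $|X|\ge100L|S|$ and that $|S(U,v)|\le|S|+|U|+D$ whenever $U+v\subseteq X$ and $|U|\le10L$. Then the line is $G(D)$-tame on $X\setminus W$.
\end{lemma}
\begin{proof}
We use ``old'' and ``new'' as before, and choose all vertices from $X\setminus W$. Let $h\notin U$ be a helper, let $|U|\le9L$, and suppose that $U$ contains $t+2$ helpers, where $3\le t\le L$. By (L1), the set $S(W\cup U,h)$ contains $S_h$ and $p_h^3,\dots,p_h^t$. Call its other points \emph{extra}. By hypothesis,
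\begin{equation}\label{eq:extra}
\text{there are at most $|U|-t+2D+2$ extra points.}
\end{equation}
Put $n=10D+n_0+40$.

\paragraph{Claim 1.} There is $s_1=s_1(D)$ such that if $|U|\le3n$ and $h\notin U$ is a helper, then $S(U,h)$ has at most $n/2$ new points other than $p_h^0,\dots,p_h^{s_1}$.

\smallskip
We may assume that $|U|=3n$. Fix another helper $h'\notin U$. The routes through $U$ define a bounded number of bijections $F_{h'}\to F_h$. Each maps boundedly many new points to old ones, and $S(U,h)$ has at most $3n+D$ new points. All these bounds depend only on $D$. Hence for a suitable $s_1(D)$ there is $t\in[3,s_1]$ such that $B=p_{h'}^t(U,h)$ is disjoint from $S(U,h)$.

We have $|B|\ge2.7n$, and by (L3) the set $B$ has no point of level below $t-2$. Apply~\eqref{eq:extra} to $U+h'$ together with $t+2$ further helpers. There are at most $3n+2D+5$ extra points, and $B$ supplies at least $2.7n-3$ of them. So $S(U,h)$ supplies at most $0.3n+2D+8\le n/2$.

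\paragraph{Claim 2.} Let $x$ be an old point, $h$ a helper other than its vertex, and $Z$ a set of at most $10L$ vertices. Then some route with no interior vertex in $Z$ leads from $x$ to one of $p_h^0,\dots,p_h^{s_1}$.

\smallskip
We maintain a set $T\subseteq S_u$ of points reached from $x$, starting with $\{x\}$. Using Lemma~\ref{lem:weak} on unused vertices outside $Z\cup\{h\}$, find $T'=T(U,v)$ with $|U|<2n$ and $|T'|\ge|T|+n$. Then $f_{vh}(T')\subseteq S(U\cup\{u,v\},h)$. If this image contains one of the desired points, we are done. Otherwise Claim~1 shows that $T'$ has at most $n/2+D+1<n$ new points, and we continue with the larger set $T'\cap S_v$. This stops within $|S|$ rounds, and $|X|\ge100L|S|$ provides enough vertices.

\medskip
Let $G=\max\{s_1+3,2D+7\}$. Consider a route from $p_h^s$ to a point $y$ over a helper $h'$, as in the definition of tameness, and let $Y$ be its set of $m$ interior vertices. Put $N=2m+4D+n_0+20$ and $t=s+N$. For large $L_0$ we have $s+2N\le L$. Away from the route choose disjoint sets $A$ and $U_0$ of $s+2$ and $N$ helpers, and one more helper $h''$.

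Apply~\eqref{eq:extra} at $h''$ with $U=A\cup U_0\cup Y\cup\{h,h'\}$. There are at most $m+2D+6$ extra points. The set $B=y(U_0,h'')$ lies in $S(W\cup U,h'')$ and has at least $0.9N>m+2D+6$ points, so some $z\in B$ is not extra. If $z$ were old, Claim~2 would continue the route from $z$ to a level at most $s-3$. By (L1), with $s+1$ further helpers set aside in advance, we could then close it at $p_h^s$. So $z$ is on the line, at level at most $t$.

By (L3), the route from $y$ to $z$ has no point of level $0$. By (L2) and (L3), we get $y=p_{h'}^{s'}$ with $s-2\le s'\le t$. Now $B$ contains the levels $s'+3,\dots,s'+N-1$, and at least $\min\{N-3,s'-s-1\}$ of these are extra. Since $N-3>m+2D+6$, this gives $s'\le s+m+2D+7$.
\end{proof}

We will use tame lines to count routes. Suppose that some points have been given integer \emph{positions}, distinct within each fibre. A step $x\to y$ \emph{crosses upwards} if $\pos x\le0<\pos y$, and \emph{downwards} if $\pos y\le0<\pos x$. A \emph{net} count is the number of upward crossings minus the number of downward ones.

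\begin{lemma}\label{lem:cross}
Let $\Delta\ge1$, and suppose that every fibre over $X$ has a point at each position in $[-10\Delta,10\Delta]$. Call these points central, and count only crossings between central points. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item every step over $X$ from a central point ends at a position at most $\Delta$ away;
\item no route over $X$ leads from a central point $x$ to a central point $y$ with $\pos y<\pos x-\Delta$.
\end{enumerate}
Let $w(u,v)$ be the net number of crossings made by $f_{uv}$. Then every route over $X$ has net count at most $1$, and any $11\Delta$ vertices of $X$ span an arc with $w\ge1$.
\end{lemma}
\begin{proof}
All crossings take place in $[-\Delta,\Delta]$. After a route has visited this interval, it stays in $[-2\Delta,2\Delta]$ until it steps above $2\Delta$, and then it never returns to $[-\Delta,\Delta]$. So its crossings alternate in direction. If its net count is $-1$, it ends in $(-\Delta,0]$.

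Suppose that $w\le0$ on all arcs of a set of $n$ vertices, and fix an ordering of this set. Of the $d$ routes following the ordering, at most $\Delta$ have net count $-1$, and so at most $\Delta$ have net count $1$. One of the $\Delta+1$ routes starting in $[-\Delta,0]$ therefore has net count $0$, and by (ii) it stays in $[-2\Delta,\Delta]$.

We finish with the counting argument of~\cite{S}. Two routes visiting the same points in different orders would yield a closed route. So different orderings give different point sets, and $n!\le(3\Delta+1)^n$. Hence $n<e(3\Delta+1)<11\Delta$.
\end{proof}

The next lemma says that the vertices on which a line is tame account for one point each, with a bounded total loss. We use the Gallai--Milgram theorem~\cite{GM}: the vertices of a digraph with independence number $a$ can be partitioned into at most $a$ directed paths.

\begin{lemma}\label{lem:gate}
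For every $G\ge1$ there are $\lambda=\lambda(G)$ and $\kappa=\kappa(G)$ with the following property. Let a line of length $L$ be $G$-tame on $X$, and let $G\le a\le L/2-\lambda$. Let $h^-,h^+$ be helpers, $v^-,v^+$ vertices and $Y^-,Y^+$ sets of vertices, all six pairwise disjoint, and suppose that at least $\lambda+3$ other helpers remain. Then
\[
|(p_{h^-}^a)^-(Y^-,v^-)|+|p_{h^+}^{a+\lambda}(Y^+,v^+)|+|X\setminus(Y^-\cup Y^+)|\le d+\kappa.
\]
\end{lemma}
\begin{proof}
Put $\delta=G+2$, $\Delta=2\delta$ and $\lambda=(2\delta+1)(20\Delta+1)+2\Delta$. From the remaining helpers reserve $h_0$, $h_1$ and a set $H_0$ of size $\lambda+1$. Let $X^*$ be $X$ without all the vertices named so far. Give a point $x$ over $X^*$ position $s$ if $x\to p_{h_1}^s$.

For $v\in X^*$ and $s\in[a,a+\lambda]$ let $e_v^s=f_{h_0v}(p_{h_0}^s)$. By tameness, $e_v^s$ and its images over $X^*$ have positions within $\delta$ of $s$. By injectivity, the points $e_v^s$ occupy all but at most $2\delta$ of the positions in $[a,a+\lambda]$.

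Choose $2\delta+1$ disjoint blocks of $20\Delta+1$ consecutive integers in $[a+\Delta,a+\lambda-\Delta]$, numbered from highest to lowest. Partition $X^*$ into classes $X_b$ so that for $v\in X_b$ all positions of block $b$ are occupied by points $e_v^s$. Call the points at these positions \emph{marked}. No route over $X^*$ leads from a marked point $x=e_v^s$ to a marked point $y$ with $\pos y<\pos x-\Delta$. Indeed, we would have $s-\pos y\ge3$, and (L1) would close the route through $h_1$, $H_0$ and $h_0$.

Thus Lemma~\ref{lem:cross} applies to each $X_b$, with the centre of block $b$ as origin. By the Gallai--Milgram theorem, $X_b$ can be partitioned into fewer than $11\Delta$ paths whose arcs have $w\ge1$. As $w\ge-\Delta$ always, concatenating them gives an ordering of $X_b$ of total weight at least $|X_b|-11\Delta(\Delta+1)$.

Consider the $d$ routes following the ordering $v^+,X_1,\dots,X_{2\delta+1},v^-$. At least $|X_b|-11\Delta(\Delta+1)$ of them cross the centre of block $b$ while over $X_b$. No route does so for two values of $b$, since it would descend by more than $\Delta$ between marked points.

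It remains to see that these crossing routes, the routes starting in $p_{h^+}^{a+\lambda}(Y^+,v^+)$, and the routes ending in $(p_{h^-}^a)^-(Y^-,v^-)$ form three disjoint families. A route in two of them would give a route from $p_{h^+}^{a+\lambda}$ to a marked point, from a marked point to $p_{h^-}^a$, or from $p_{h^+}^{a+\lambda}$ to $p_{h^-}^a$. In each case (L1) closes it using the reserved helpers.
\end{proof}

We can now prove the main structural result. It is essential that it has no exceptional vertices.

\begin{lemma}\label{lem:ruler}
For every function $\Psi:\mathbb N\to\mathbb N$ there is $C$ such that the following holds if $k\ge C$ and $d\le k$. For some $1\le D\le C$, with $L=\Psi(D)$, we can assign positions to some of the points so that every fibre has a point at each position in $[-L,L]$, and:
\begin{enumerate}[label=\textup{(R)}]
\item If $x_0\to\dots\to x_m$ is a route with $m\le L$ and one end has position in $[-L,L]$, then both ends have positions, and $-D\le\pos x_m-\pos x_0\le m+D$.
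\end{enumerate}
\end{lemma}
\begin{proof}
We first reduce the number of exceptional vertices to a constant, and then to zero.

\paragraph{Step 1.} Some line is tame on all but a bounded number of vertices.

Let $\Psi_1(D)=L_0(D)+2G(D)+2\lambda(G(D))$, and let $C_1$ be given by Lemma~\ref{lem:line} for $E=1$ and $\Psi_1$. Choose $C_0\ge C_1$ with $C_0\ge100\Psi_1(D)$ for all $D\le C_1$, and put $\varepsilon=1/(100C_0^2)$. A line is \emph{short with defect $\mu$} if, for some $D\le C_1$, it has length $\Psi_1(D)$ and is $G(D)$-tame on a set of $k-\mu$ vertices. Implied constants in this step are absolute.

Given a point $z$ and a set $X_0$ of $k-O(1)$ other vertices, run the following process, starting with $S=\{z\}$ and $X=X_0$. While there is $U+v\subseteq X$ with $|U|\le C_0$ and $|S(U,v)|\ge|S|+|U|+2$, replace $S$ by exactly $|S|+|U|+2$ of these points and delete $U+v$ from $X$. After $\gamma\ge1$ rounds, the set $Z$ of deleted vertices and the last vertex $v$ satisfy
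\[
|Z|\le(C_0+1)\gamma,\qquad |S|=1+|Z|+\gamma,\qquad S\subseteq z(Z\setminus\{v\},v).
\]
If the process stops after $\gamma\le2\varepsilon k$ rounds, then $|X|\ge C_0|S|$. Lemmas~\ref{lem:line} and~\ref{lem:tame} then give a short line with defect at most $(C_0+1)\gamma+O(1)$.

First take any $z$, and let $X_0$ consist of all other vertices. The sets $S$ and $z^-(X_0\setminus Z,v)$ are disjoint subsets of $F_v$. Lemma~\ref{lem:growth} and $d\le k$ give $\gamma\le\varepsilon k+O(1)$. So a short line exists. Take one of least defect $\mu$, and let it be $G$-tame on $X'$.

Run the process again, from $z=p_{h^+}^{G+\lambda}$ on this line, where $\lambda=\lambda(G)$. Let $X_0$ omit only $\lambda+6$ helpers, three of which we call $h^+$, $h^-$ and $v^-$. Apply Lemma~\ref{lem:gate} with $a=G$, $v^+=v$, $Y^+=Z\setminus\{v\}$ and $Y^-=V\setminus(X'\cup Z)$. Using Lemma~\ref{lem:growth} for its first term, we obtain
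\[
(1-\varepsilon)|Y^-|+(|Z|+\gamma)+(k-|Y^-|-|Z|)\le k+O(1).
\]
Hence $\gamma\le\varepsilon\mu+O(1)$. By minimality, $\mu\le(C_0+1)\varepsilon\mu+O(1)$, and therefore $\mu=O(1)$.

\paragraph{Step 2.} We obtain slow growth in both directions, with no exceptional vertices.

Lemma~\ref{lem:gate} with $Y^-=\emptyset$ now gives an absolute constant $E\ge|V\setminus X_0|$ such that $|z(U,v)|\le|U|+E$ for all $U+v\subseteq X_0$. Apply Lemmas~\ref{lem:line} and~\ref{lem:tame} to $S=\{z\}$ with this $E$ and a sufficiently fast-growing function. We obtain a bounded $D_2$ and a new line that is $G_2$-tame on all but $2D_2$ vertices, where $G_2=G(D_2)$. Its length $M$ can be taken to be a multiple of $100$ and as large as we wish in terms of $D_2$.

Put $s^+=G_2+\lambda(G_2)$, $s^-=M/2-\lambda(G_2)$ and $D_3=2D_2+\kappa(G_2)+4$. Applying Lemma~\ref{lem:gate} with $a=G_2$ and with $a=s^-$ gives
\[
|p_h^{s^+}(U,v)|\le|U|+D_3,\qquad |(p_h^{s^-})^-(U,v)|\le|U|+D_3
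\]
for every helper $h$ and every $U+v\subseteq V\setminus\{h\}$ with $|U|\le10M$.

\paragraph{Step 3.} We assign the positions.

Apply Lemma~\ref{lem:tame} with $S=\{p_h^{s^+}\}$, $X=V\setminus\{h\}$ and $W$ a set of four other helpers. As the line, use the levels from $s^++3$ upwards, with these five helpers removed. Do the same in the reversed labelling with $p_h^{s^-}$ and the levels from $s^--3$ downwards. The five helpers can be chosen away from any given short route. With $G_3=G(D_3)$ we conclude the following.
\begin{enumerate}[label=$(\dagger)$]
\item Suppose that a route joins two helpers, has $m\le M/25$ interior vertices, and has one end on the line at a level in $[0.25M,0.48M]$. Then both ends are on the line, and the level increases by an amount in $[-2,m+G_3]$.
\end{enumerate}

Give $p_h^s$ position $s$. Fix a helper $h_1$, and give a point $x$ over a non-helper position $s$ if $x\to p_{h_1}^s$. Call the images and preimages of a point over the helpers its \emph{neighbours}. A preimage and an image over different helpers are the ends of a route with one interior vertex, and any two neighbours are linked by a chain of at most three such routes. Put $\delta=G_3+2$. By $(\dagger)$, if $x$ has position $s$ or a neighbour of level $s$, where $s\in[0.26M,0.47M]$, then $x$ has a position and all its neighbours are on the line. The position and all these levels are within $3\delta$ of $s$. For $x$ over a helper this follows directly from the definition of a line.

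Now take a route with $m\le M/100$ steps and one end at a position in $[0.3M,0.4M]$. Extend it by an unused helper at each end and apply $(\dagger)$. This gives the conclusion of (R) with $D=7\delta$. Since $D$ depends only on $D_2$, we can arrange that $M\ge100\Psi(D)$. Subtracting $0.35M$ from all positions finishes the proof.
\end{proof}

For the rest of the section we assume that $d\le k$ and use the positions from Lemma~\ref{lem:ruler}, with
\[
D\ll n\ll N\ll L\ll k.
\]
That is, $n$, $N$ and $L=\Psi(D)$ are successively chosen sufficiently large in terms of $D$, and $k$ is large in terms of the resulting bound on $D$. The constants in $O(\cdot)$ and $\Omega(\cdot)$ now depend only on $D$. We identify points with their positions when the fibre is clear, and put $\Delta=D+1$. By (R), each $f_{uv}$ and its inverse move the positions in $[-L,L]$ by at most $\Delta$.

Let $\pi$ be a composition of at most $N$ such maps. Its \emph{index} is
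\[
w(\pi)=|\{x:x\le c<\pi x\}|-|\{x:\pi x\le c<x\}|,
\]
where $x$ ranges over $[-L,L]$. This is the familiar flow of a bounded permutation of the integers. As $\pi$ is a bijection, it does not depend on $c\in[-L/2,L/2]$, and it is additive under composition. We write $w(u,v)=w(f_{uv})$, and define the index of any path or cycle as the sum over its arcs.

Suppose that $\pi$ moves positions by at most $b=O(N)$. Summing over the cuts $c$ in an interval $J\subseteq[-L/2,L/2]$ gives
\begin{equation}\label{eq:average}
\sum_{x\in J}(\pi x-x)=w(\pi)|J|+O(b^2).
\end{equation}
Moreover,
\begin{equation}\label{eq:fast}
\pi x-x\ge w(\pi)\quad\text{for some $x$ with $|x|\le b+1$,}
\end{equation}
since otherwise the net count of $\pi$ at $c=0$ would be at most that of the translation by $w(\pi)-1$. By (R) and~\eqref{eq:fast}, a path with $m\le N$ arcs has index at most $m+D$. Hence every cycle $Q$ satisfies
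\begin{equation}\label{eq:excess}
w(Q)\le|Q|+O(k/N).
\end{equation}

The following observation will twice provide a linear order on the points of an interval.

\begin{obs}\label{obs:orbit}
Let $x_0,\dots,x_m$ be successive iterates of an injective map on a set of integers, let $\theta\in\{1,-1\}$, and let $m>4B$. Suppose that $x_m\ge x_0+\theta m$ and that $x_t\le x_s+\theta(t-s)+B$ for all $s\le t$. Then $|x_s-x_0-\theta s|\le B$ for all $s$, the $x_s$ are distinct, and they cover an interval of at least $m/(2B+1)$ integers.
\end{obs}
\begin{proof}
Comparing $x_s$ with $x_0$ and $x_m$ gives the estimate. A repetition would make the sequence periodic with period at most $2B$, which contradicts the estimate for $x_m$. So the sequence misses at most $2B$ points of an interval of $m+2B+1$ integers.
\end{proof}

Put $\omega(u,v)=w(u,v)+w(v,u)$, and call the pair $\{u,v\}$ \emph{bad} if $\omega(u,v)\le0$. A permutation of index zero need not have a fixed point, so we cannot exclude bad pairs. The next lemma shows that they are sparse and are compensated by other pairs.

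\begin{lemma}\label{lem:digon}
Let $j\ne j'$. All but $O(1)$ vertices $i$ satisfy $\omega(i,j)\ge1$. If $\{j,j'\}$ is bad, then all but $O(1)$ vertices $i$ satisfy $\omega(i,j)+\omega(i,j')\ge3$.
\end{lemma}
\begin{proof}
Let $m$ be large in terms of $D$. If too many vertices violate one of the assertions, Ramsey's theorem gives an ordered set $K$ of $m+1$ of them with the following property. On $[-10m\Delta,10m\Delta]$, the map $f_{ii'}$ depends only on whether $i<i'$, and the maps $f_{ij}$, $f_{ji}$, $f_{ij'}$, $f_{j'i}$ do not depend on $i\in K$.

Lemma~\ref{lem:cross} applies to $K$ by (R). Reversing the order of $K$ if necessary, we may therefore assume that the map $\alpha$ on increasing arcs has index at least $1$. By~\eqref{eq:fast} there is $x_0$ with $\alpha^mx_0\ge x_0+m$. By (R), Observation~\ref{obs:orbit} applies to $x_s=\alpha^sx_0$. So these points cover an interval $J$ of length $\Omega(m)$.

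Let $\gamma_1,\gamma_2,\gamma_3,\gamma_4$ be the maps around the cycles $iji$, $ij'i$, $ijj'i$ and $ij'ji$. On $J$ they do not depend on $i\in K$. Suppose that one of them sends $x_t\in J$ to $x_s$ with $s\le t$. Choose $i_0<\dots<i_{t-s}$ in $K$. Start at $x_t$ over $i_{t-s}$, follow the corresponding path through $\{j,j'\}$ to $x_s$ over $i_0$, and ascend through $i_1,\dots,i_{t-s}$. This is a closed route. Thus each $\gamma_r$ raises the subscript by at least $1$.

Sum these increases over $J$ with $3\Delta$ points removed at each end. This interval and its image differ in $O(1)$ points, and $x_s=x_0+s+O(1)$. By~\eqref{eq:average} the sum is $w(\gamma_r)|J|+O(1)$. Hence $w(\gamma_r)\ge1$, and if $w(\gamma_r)=1$, then $\gamma_r$ agrees with $\alpha$ on all but $O(1)$ points of $J$.

In particular $\omega(i,j)\ge1$. So it is the second assertion that fails on $K$, which means that $w(\gamma_1)=w(\gamma_2)=1$ and
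\[
w(\gamma_3)+w(\gamma_4)=\omega(i,j)+\omega(i,j')+\omega(j,j')\le2.
\]
All four indices equal $1$, so the four maps agree at some point $x$. From $\gamma_3x=\gamma_2x$ we get $f_{ij}(x)\to f_{ij'}(x)$, and from $\gamma_4x=\gamma_1x$ we get $f_{ij'}(x)\to f_{ij}(x)$. This is a closed route, a contradiction.
\end{proof}

Call a vertex of a cycle \emph{removable} if skipping it lowers the index of the cycle by exactly $1$.

\begin{lemma}\label{lem:cycle}
There is a Hamiltonian cycle $Q$ with $w(Q)\ge k-1$ that has $\Omega(k)$ pairwise non-consecutive removable vertices.
\end{lemma}
\begin{proof}
For $j\in T\subseteq V$, define the \emph{surplus} of $j$ in $T$ as $\sum_{i\in T\setminus\{j\}}(\omega(i,j)-1)$. By Lemma~\ref{lem:digon}, its negative terms add up to $-O(1)$, and the two surpluses of a bad pair in $T$ add up to at least $|T|-O(1)$.

We first show that, by repeatedly deleting a vertex of non-negative surplus, we can reduce $V$ to a set $T_0$ of size $\Omega(k)$ with no bad pair. The graph of bad pairs has maximum degree $O(1)$, so it has an independent set $I$ of size $\Omega(k)$. Delete vertices outside $I$ of non-negative surplus for as long as possible. Let $T$ be the remaining set and $J=T\setminus I$.

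Every $j\in J$ has negative surplus. So $J$ contains no bad pair, and each $j\in J$ has $\omega(i,j)\ge2$ for only $O(1)$ vertices $i\in T$. Let $I'\subseteq I$ consist of the vertices forming a bad pair with a vertex of $J$. Then $T_0=T\setminus I'$ has no bad pair, and $|T_0|=\Omega(k)$ because $|I'|=O(|J|)$. By Lemma~\ref{lem:digon}, every $j'\in I'$ has $\omega(i,j')\ge2$ for all but $O(1)$ vertices $i\in T$. Hence the vertices of $I'$ can be deleted one at a time, each with non-negative surplus.

Next we build a cycle on $T_0$. For a function $\varphi$ on the vertices, put $w'(u,v)=w(u,v)+\varphi(v)-\varphi(u)$. This does not change sums along cycles. Fix $b\in T_0$, and choose $\varphi$ on $T_0$ so that $w'(v,b)=0$ for all $v\ne b$. Then $w'(b,v)\ge1$, and the arcs with $w'\ge1$ contain a tournament on $T_0\setminus\{b\}$.

Order this tournament recursively. In a set of at least three vertices choose a pivot having both an in-neighbour and an out-neighbour, and place its in-neighbours before it and its out-neighbours after it. Order the terminal sets, which have one or two vertices, along their arcs. The result is a Hamiltonian path with $\Omega(k)$ terminal sets, separated by pivots. For the first vertex of any terminal set lying between two pivots, the arc from its predecessor to its successor is in the tournament. Close the path through $b$.

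We now have a cycle and a set $R$ with the following properties.
\begin{itemize}
\item Each arc has a \emph{demand} $r\in\{0,1\}$ with $w'\ge r$, and exactly one arc has demand $0$.
\item $R$ consists of $\Omega(k)$ pairwise non-consecutive vertices. For each of them, both incident arcs have demand $1$ and the arc skipping it has $w'\ge1$.
\end{itemize}
We reinsert the deleted vertices in reverse order, keeping these properties. If $j$ is next and $Q$ is the current cycle, then
\[
\sum_{(u,v)\in Q}\bigl(w(u,j)+w(j,v)+\varphi(v)-\varphi(u)\bigr)=\sum_{u\in V(Q)}\omega(u,j)\ge|Q|>\sum_{(u,v)\in Q}r(u,v).
\]
So some summand on the left is at least $r(u,v)+1$. Insert $j$ between these $u$ and $v$, choose $\varphi(j)$ so that $w'(u,j)=1$, and give $(u,j)$ and $(j,v)$ the demands $1$ and $r(u,v)$. If $u$ or $v$ belongs to $R$, replace it in $R$ by $j$. Both properties are preserved, and $|R|$ is unchanged.

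The final cycle has $w(Q)\ge k-1$. Apply~\eqref{eq:excess} to $Q$ and to the cycle skipping all of $R$. For all but $O(k/N)$ vertices of $R$, the two incident arcs and the skipping arc have $w'=1$, and these vertices are removable.
\end{proof}

Skipping a removable vertex moves points back by one on average. We next find many such vertices that all move points back by exactly one step in the same linear order.

\begin{lemma}\label{lem:shift}
Let $Q$ be as in Lemma~\ref{lem:cycle}. There are a vertex $a$, a permutation $\sigma$ of $F_a$ that is a composition of labels and their inverses, and distinct points $x_s=\sigma^sx_0$ for $0\le s\le n$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $x_0=O(N)$ and $x_s=x_0-s+O(1)$, and the $x_s$ cover an interval $J$ of length $\Omega(n)$.
\item If $\Phi:F_a\to F_a$ is the composition around $Q$ and $\Phi x_t=x_s$, then $s>t$.
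\end{enumerate}
\end{lemma}
\begin{proof}
Split $Q$ into paths with $N$ arcs and a shorter remainder. Each path has index at most $N+D$, and as $w(Q)\ge k-1$, the average shortfall from this bound is $O(1)$. An $\Omega(1)$ fraction of the paths have $\Omega(N)$ of our removable vertices in their interior. By Markov's inequality, one such path $v_0\dots v_N$ has index $w_0\ge N-O(1)$.

Call the routes along this path \emph{tracks}, and say that a track is over $v_t$ at time $t$. By~\eqref{eq:fast}, some track starts at a position $z=O(N)$ and advances by at least $N-O(1)$. Call it the \emph{reference track}. Applying (R) before and after time $t$ shows that its position at time $t$ is $z+t+O(1)$.

Put $\rho=10n\Delta$. We claim that only $O(\rho)$ tracks ever come within $2\rho$ of the reference track. By (R), such a track starts at or above $c_0=z-2\rho-B$ and ends at or below $c_1=z+N+2\rho+B$, where $B=O(1)$ and $B\ge D$. No track starts below $c_0$ and ends above $c_1$. Computing the index at the cut $c_1$ shows that exactly $c_1-c_0+1-w_0=O(\rho)$ tracks start at or above $c_0$ and end at or below $c_1$, counting only tracks that start in $[-L,L]$. This proves the claim.

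Skipping a removable vertex $v_t$ permutes the tracks. On the fibre of $v_{t-1}$ this permutation is
\[
\sigma_t=f_{v_{t-1}v_t}^{-1}\circ f_{v_tv_{t+1}}^{-1}\circ f_{v_{t-1}v_{t+1}}.
\]
It has index $-1$ and moves positions by at most $3\Delta$. The \emph{type} of $t$ records which tracks lie at offsets $-2\rho,\dots,2\rho$ from the reference track at time $t-1$, and how $\sigma_t$ acts on those at offsets $-\rho,\dots,\rho$. The number of types is bounded in terms of $n$ and $D$. So our removable vertices include $v_{t_0},\dots,v_{t_n}$, with $t_0<\dots<t_n$, all of the same type. Put $a=v_{t_0-1}$ and $\sigma=\sigma_{t_0}$, and for the moment measure positions in $F_a$ from the reference track.

By~\eqref{eq:fast}, applied at the corresponding cut, there is $x_0$ with $|x_0|\le3n\Delta+1$ and $\sigma^nx_0\ge x_0-n$. The points $x_s=\sigma^sx_0$ with $s\le n$ lie in $[-\rho,\rho]$. If $s+m\le n$, the route from $x_s$ that skips $v_{t_0},\dots,v_{t_{m-1}}$ joins the track of $x_{s+m}$. At time $t_m-1$ it has made $t_m-t_0-m$ steps and has offset $x_{s+m}$. Meanwhile the reference track has advanced by $t_m-t_0+O(1)$. So (R) gives $x_{s+m}\le x_s-m+O(1)$, and Observation~\ref{obs:orbit} yields (i).

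If $\Phi x_t=x_s$ with $s\le t$, then the cycle obtained from $Q$ by skipping the first $t-s$ of these vertices maps $x_s$ to $\Phi x_t=x_s$. This is impossible, which proves (ii).
\end{proof}

We are ready to prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the standard lower bound, order $d$ vertices, label increasing arcs by $x\mapsto x+1\pmod d$, and label the other arcs by the identity. Every cycle has between $1$ and $d-1$ increasing arcs, so $R_p(d)\ge d$.

For the upper bound, suppose that our labelling has $k=d+1$, with $d$ large. We use the notation of Lemma~\ref{lem:shift}. Let $c=x_t$ be a middle point of $J$, and let $t'\in\{t,t+1\}$.

We divide the points with positions in $[-L/2,L/2]$ into \emph{low} and \emph{high} ones. A point is low if its position is at most $c$, except that over $a$ a point $x_s\in J$ is low if and only if $s\ge t'$. By Lemma~\ref{lem:shift}(i), the exception affects only points within $O(1)$ of $c$.

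Follow each $x\in F_a$ once around $Q$, and let $\nu(x)$ be the number of its steps from low to high minus the number from high to low. Changing the status of a point over $a$ has opposite effects on the steps entering and leaving it. Therefore
\[
\sum_{x\in F_a}\nu(x)=w(Q)\ge d.
\]
If $\nu\le1$ everywhere for both values of $t'$, then $\nu=1$ everywhere for both. But the two choices differ only in the status of $x_t$, and $\Phi x_t\ne x_t$, so they give different values of $\nu(x_t)$. Hence we can fix $t'$ and $x$ with $\nu(x)\ge2$.

The journey of $x$ contains two steps from low to high with no step from high to low between them. Such steps occur within $O(1)$ of $c$. Between the two, the journey must therefore leave $[-L/2,L/2]$ at the top and later re-enter it at the bottom. Let $B=O(1)$ be sufficiently large. Between the two steps, the journey passes a point $y$ with position in $[c+B,c+B+\Delta]$ and later a point $y'$ with position in $[c-B-\Delta,c-B]$. Put $\ell=\pos y-\pos y'$.

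We claim that the route from $y$ to $y'$ omits at most $2\ell$ vertices. Otherwise choose among the omitted vertices disjoint sets $U,U'$ of size $\ell$ and a further vertex $v$. The sets $y'(U,v)$ and $y^-(U',v)$ each have at least $0.9\ell$ points. By (R), both lie in the same interval of $\ell+2D+3<1.8\ell$ positions. They intersect, and we obtain a closed route. This proves the claim.

So the first of the two steps occurs within $O(1)$ steps of the start of the journey, and the second within $O(1)$ steps of its end. Before the first and after the second, the journey stays within $O(1)$ of $c$. In particular $x,\Phi x\in J$. The part up to and including the first step contributes $1$ to $\nu(x)$ if $x$ is low, and $0$ otherwise. The part from the second step onwards contributes $1$ if $\Phi x$ is high, and $0$ otherwise. Taking the two steps to be consecutive changes of status, there is no other contribution.

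Since $\nu(x)\ge2$, the point $x$ is low and $\Phi x$ is high. Thus $x=x_s$ and $\Phi x=x_{s'}$ with $s'<t'\le s$, contradicting Lemma~\ref{lem:shift}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
A labelling $g$ by elements of $\Gamma$ defines permutations $f_{uv}(x)=xg(u,v)$ of $\Gamma$, whose fixed-point cycles are exactly the cycles with trivial product. So Theorem~\ref{thm:main} gives $n(\Gamma)\le|\Gamma|+1$, and the construction above gives equality for cyclic groups.

Conversely, suppose that $g$ labels $\bivec K_k$ with no cycle of trivial product, where $k=d=|\Gamma|$. Lemma~\ref{lem:shift} applies, and $\sigma$ is right multiplication by some $\tau\in\Gamma$. Every cycle of length $2$ or $3$ starting at $a$ maps a middle point $x_t$ of $J$ to some $x_s\in J$. Its product is therefore $\tau^{s-t}$.

Put $g(a,a)=1$ and $g'(u,v)=g(a,u)g(u,v)g(a,v)^{-1}$. This only conjugates the products along cycles. Moreover, $g'(a,v)=1$, the label $g'(u,a)$ is the product along $aua$, and every other $g'(u,v)$ is the product along $auva$ times the inverse of the product along $ava$. So $g'$ is a labelling by elements of $\langle\tau\rangle$ with no cycle of trivial product. Lemma~\ref{lem:growth} gives $|\langle\tau\rangle|\ge0.9(k-2)>|\Gamma|/2$, and hence $\Gamma=\langle\tau\rangle$.
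\end{proof}

\section{Concluding remarks}

Our proof uses Ramsey's theorem repeatedly, so the value of $d_0$ it gives is enormous. It leaves the conjecture $R_p(d)=d$ open for finitely many $d$. In Theorem~\ref{thm:groups}, some lower bound on the order is necessary for the characterisation of equality: the computations reported in~\cite{MS} give $n(\mathbb Z_2^2)=5$.

Lemmas~\ref{lem:ruler} to~\ref{lem:shift} also hold when $k=d$, and so describe a part of every large extremal labelling. Theorem~\ref{thm:groups} suggests that the description may extend to the whole labelling.

\begin{ques}
Let $d$ be large. Given a fixed-point-free labelling of $\bivec K_d$ by permutations of $[d]$, can each fibre be identified with $\mathbb Z_d$ so that all labels become translations?
\end{ques}

The main remaining problem is the conjecture of~\cite{BBK} for arbitrary functions. We used bijectivity to carry a large set from one fibre to every other, and to make the index independent of the cut. Both properties fail when routes can merge.

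\end{document}
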